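\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{Random hypergraphs are the least self-similar:\\
a solution of the Erd\H{o}s--Pach--Pyber problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_{r,s}(m)$ be the largest $t$ such that every $r$-uniform hypergraph with $m$ edges contains $s$ pairwise edge-disjoint isomorphic subhypergraphs with $t$ edges each. The problem of estimating this function goes back to Jacobson and Sch\"onheim and to Erd\H{o}s, Pach and Pyber (1987). We prove that for all $r,s\ge2$,
\[
f_{r,s}(m)=\Theta_{r,s}\Big(m^{\frac{s}{rs-r+1}}\,(\log m)^{\frac{rs-r}{rs-r+1}}\Big).
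\]
Up to a constant factor, the minimum is attained by a random hypergraph. Previously the order of magnitude was known only for $r=s=2$. The exponent of $m$ was known only for graphs, and for $s=2$ with $r\le6$.
\end{abstract}

\section{Introduction}

How large can the overlap of two hypergraphs be made by permuting their vertices? Bollob\'as and Scott \cite{BS11,BS15} studied this question through the notion of relative discrepancy. For two random hypergraphs, the relative discrepancy was determined by Ma, Naves and Sudakov \cite{MNS} and by Bollob\'as and Scott \cite{BSrandom}. The extremal question behind these results is whether random hypergraphs are the worst case. For two unrelated hypergraphs they are not: a star and a matching have only one edge in common. The classical form of the question therefore compares a hypergraph with itself.

We call an $r$-uniform hypergraph an \emph{$r$-graph}. Let $\iota_s(H)$ be the largest $t$ such that the $r$-graph $H$ contains $s$ pairwise edge-disjoint isomorphic subgraphs with $t$ edges each. The number $\iota_2(H)$ is called the \emph{self-similarity} of $H$. Put
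\[
f_{r,s}(m)=\min\{\iota_s(H): H\text{ is an $r$-graph with $m$ edges}\}.
\]
The problem was raised independently by Jacobson and by Sch\"onheim (see \cite{GR,LLS}), and was studied for general $r$ and $s$ by Erd\H{o}s, Pach and Pyber \cite{EPP}.

\subsection*{Previous results}
Erd\H{o}s, Pach and Pyber proved that
\[
c_{r,s}\,m^{\frac{s}{rs-1}}\le f_{r,s}(m)\le C_{r,s}\,m^{\frac{s}{rs-r+1}}\,\frac{\log m}{\log\log m},
\]
where the upper bound comes from a random hypergraph. The two exponents agree only when $r=2$. Gould and R\"odl \cite{GR} proved that $f_{3,2}(m)\ge\lfloor\sqrt m/23\rfloor$. Horn, Koubek and R\"odl \cite{HKR} proved that $f_{r,2}(m)\ge m^{2/(r+1)}/(\log m)^{O(1)}$ for $r=4,5,6$. Lee, Loh and Sudakov \cite{LLS} settled the case $r=s=2$ by showing that $f_{2,2}(m)=\Theta((m\log m)^{2/3})$.

To our knowledge, the exponent of $m$ was unknown for $s=2$ and every $r\ge7$, and for all $r,s\ge3$. The order of magnitude was unknown for every $(r,s)\ne(2,2)$.

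\subsection*{New results}
We determine the order of magnitude in all cases. Throughout the paper $r,s\ge2$ are fixed, and
\[
R=r(s-1),\qquad \tau_j=\frac{s}{j(s-1)+1}\quad(j\ge1).
\]
Thus $\tau_r=s/(R+1)$. The letters $c,C$ denote positive constants that depend only on $r$ and $s$. They may change from line to line unless they carry a subscript. Logarithms are natural.

\begin{theorem}\label{thm:main}
For all $r,s\ge2$ and all $m\ge s$,
\[
c\,m^{\frac{s}{R+1}}(\log m)^{\frac{R}{R+1}}\le f_{r,s}(m)\le C\,m^{\frac{s}{R+1}}(\log m)^{\frac{R}{R+1}}.
\]
In particular, $f_{r,2}(m)=\Theta_r\big(m^{2/(r+1)}(\log m)^{r/(r+1)}\big)$ for every $r\ge2$.
\end{theorem}

The proof also shows that random hypergraphs are extremal at other densities, provided that degrees are not far above the average. The expression $n\log n/\log\gamma$, found in \cite{LLS,MNS} for sparse random graphs and hypergraphs, turns out to be a lower bound that requires no randomness.

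\begin{theorem}\label{thm:density}
Let $H$ be an $r$-graph with $n$ vertices, $m\ge s$ edges and maximum degree $\Delta$. Put $\mu=m^s/n^R$ and $\gamma=2+(n\log n)/\mu$. Then
\[
\iota_s(H)\ge c\Big(\mu+\frac m\Delta\cdot\frac{\log n}{\log\gamma}\Big).
\]
\end{theorem}

When $\Delta=O(m/n)$, this has the same order as the upper bound for the random $r$-graph of the same density (Lemma~\ref{lem:upper}). In particular, the two bounds determine $\iota_s$ of the random $r$-graph up to a constant factor, for every edge probability $p\ge(\log n)/n^{r-1}$.

Our third result concerns unrelated hypergraphs. Bollob\'as and Scott \cite{BS15} showed that among boundedly many $r$-graphs of moderate density, some two have large relative discrepancy; see \cite{LTY} for improved bounds on the number required. We obtain an analogue for overlaps with no assumption on the density.

\begin{theorem}\label{thm:family}
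For every $\xi>0$ there is $K=K(r,s,\xi)$ such that the following holds for all large $m$. Among any $K$ $r$-graphs with $m$ edges each, there are $s$ that have a common subgraph with at least $m^{\tau_r-\xi}$ edges.
\end{theorem}

The exponent $\tau_r$ is best possible here. To see this, split an extremal hypergraph for Theorem~\ref{thm:main} with $Km$ edges into $K$ equal parts.

\subsection*{Method}
If $H$ has few vertices, random permutations produce a large overlap. If $H$ resembles a matching, the images of most vertices should instead be forced by the images of the others. The difficulty is that a general hypergraph can mix these behaviours in many ways.

We treat all such mixtures at once. After passing to an $r$-partite subgraph, we build the isomorphisms from a random set of $s$-tuples of vertices, using a separate sampling probability for each part. A greedy rule, resembling Dijkstra's shortest-path algorithm, chooses these probabilities (Lemma~\ref{lem:greedy}). This gives the correct exponent in Section~\ref{sec:exponent}. It also gives a polynomially larger overlap unless most edges lie on $m^{\tau_r+o(1)}$ vertices.

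In that remaining case we gain the logarithmic factor by matching vertices whose links have an unusually large overlap (Section~\ref{sec:log}). The idea of exploiting these Poisson tail events within small blocks of vertices is due to Lee, Loh and Sudakov \cite{LLS}, and it was used for random hypergraphs in \cite{MNS}. Section~\ref{sec:finish} combines the two arguments.

\section{Preliminaries and the upper bound}

We identify a hypergraph with its edge set. An \emph{$r$-partite $r$-graph} is a set $H\subseteq V_1\times\dots\times V_r$, where the parts $V_j$ are disjoint. A random colouring of the vertices shows that every $r$-graph with $m$ edges has an $r$-partite subgraph with at least $r!\,m/r^r$ edges.

For $e\in H$ and $I\subseteq[r]$, write $e_I=(e_i)_{i\in I}$. The \emph{$I$-fibres} of $H$ are the sets $\{f\in H:f_I=e_I\}$ with $e\in H$. We denote the size of this fibre by $\deg_H(e_I)$. The only $\emptyset$-fibre is $H$ itself. We write $I+j$ for $I\cup\{j\}$.

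We say that $H^1,\dots,H^s$ have a \emph{common subgraph} with $t$ edges if some $r$-graph with $t$ edges is isomorphic to a subgraph of each of them. If the $H^a$ are edge-disjoint subgraphs of $H$, this implies $\iota_s(H)\ge t$.

Let $H^a\subseteq V^a_1\times\dots\times V^a_r$ for $a\in[s]$. We use the following terms.
\begin{itemize}
\item A \emph{column in part $j$} is an element of $V_j^1\times\dots\times V_j^s$.
\item Two columns \emph{conflict} if they are in the same part, are distinct, and agree in some coordinate.
\item A \emph{bundle} is a tuple $\alpha=(e^1,\dots,e^s)\in H^1\times\dots\times H^s$. It is determined by its $r$ columns $\alpha_j=(e^1_j,\dots,e^s_j)$.
\item A set of bundles is \emph{consistent} if no two of the columns occurring in it conflict.
\end{itemize}

\begin{lemma}\label{lem:consistent}
If there is a consistent set of $t$ bundles, then $H^1,\dots,H^s$ have a common subgraph with $t$ edges.
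\end{lemma}
\begin{proof}
Regard the bundles as the edges of an $r$-graph $F$ whose vertices are their columns. By consistency, the map sending a column to its $a$th coordinate is injective on $V(F)$. It embeds $F$ in $H^a$.
\end{proof}

The next lemma is the random permutation argument of \cite{EPP}, with some parts held fixed.

\begin{lemma}\label{lem:random}
Let $H\subseteq V_1\times\dots\times V_r$, where every part has size $n$. Let $I\subseteq[r]$ and $D\ge s$. If at least $m'$ edges of $H$ lie in $I$-fibres of size at least $D$, then
\[
\iota_s(H)\ge(2s)^{-s}\,m'\,\big(D/n^{r-|I|}\big)^{s-1}.
\]
In particular, if $|H|\ge s$, then $\iota_s(H)\ge(2s)^{-s}|H|^s/n^R$.
\end{lemma}
\begin{proof}
Form edge-disjoint subgraphs $H^1,\dots,H^s$ by giving each of them $\lfloor|\Phi|/s\rfloor\ge|\Phi|/(2s)$ edges from every $I$-fibre $\Phi$ of size at least $D$. Let $\pi_2,\dots,\pi_s$ be independent random maps that fix $V_j$ pointwise for $j\in I$, and permute the other parts uniformly and independently. Then
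\[
\E\,|H^1\cap\pi_2H^2\cap\dots\cap\pi_sH^s|=\sum_\Phi\lfloor|\Phi|/s\rfloor^s\,n^{-(r-|I|)(s-1)},
\]
which is at least the stated bound. For the last assertion, take $I=\emptyset$ and $D=m'=|H|$.
\end{proof}

The upper bound is a first moment calculation, as in \cite{EPP,LLS,MNS}.

\begin{lemma}\label{lem:upper}
Let $H$ be the random $r$-graph on $n$ vertices with edge probability $p>0$. Put $\mu=n^rp^s$ and $\gamma=2+(n\log n)/\mu$. With probability at least $1-n^{-n}$,
\[
\iota_s(H)\le3s\Big(\mu+\frac{n\log n}{\log\gamma}\Big).
\]
\end{lemma}
\begin{proof}
Let $T$ be the ceiling of the right-hand side. We have $1+(\gamma-2)/\log\gamma\ge\sqrt\gamma/2$: this is clear for $2\le\gamma\le4$, and follows from $\log\gamma\le\sqrt\gamma$ for $\gamma\ge4$. Hence $T/(e\mu)\ge\sqrt\gamma$.

A family of $s$ edge-disjoint isomorphic $r$-graphs with $T$ edges each is specified by its first member and $s-1$ permutations of the vertex set. All its edges lie in $H$ with probability $p^{sT}$. Therefore
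\[
\Prob[\iota_s(H)\ge T]\le(n!)^{s-1}(e\mu/T)^T\le n^{(s-1)n}\gamma^{-T/2}\le n^{(s-1)n-3sn/2}\le n^{-n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
We may assume that $m$ is large. Take $n=\lceil(m^s/\log m)^{1/(R+1)}\rceil$ and $p=2m/\binom nr$. Since $m=n^{r-(r-1)/s+o(1)}$, we have $p<1$. Also $n^rp^s=\Theta(n\log m)$. With probability $1-o(1)$, the random $r$-graph has at least $m$ edges and satisfies $\iota_s\le Cn\log m$. Any subgraph with exactly $m$ edges gives the bound.
\end{proof}

\section{The exponent}\label{sec:exponent}

A \emph{profile} is a family $N=(N_I)_{I\subseteq[r]}$ of real numbers with $N_\emptyset=1$ and $N_I\le N_S$ whenever $I\subseteq S$. An $r$-partite $r$-graph $H$ \emph{obeys $N$ with slack $\Lambda\ge1$} if $|H|\ge N_{[r]}/\Lambda$ and
\begin{equation}\label{eq:obey}
\big|\{f_S: f\in H,\ f_I=e_I\}\big|\le\Lambda\,\frac{N_S}{N_I}
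\qquad\text{for all $e\in H$ and $I\subseteq S\subseteq[r]$.}
\end{equation}
One should think of $N_I$ as the number of $I$-fibres. The following regularization is of a standard kind; compare \cite{ANSTV}.

\begin{lemma}\label{lem:regular}
Let $H$ be an $r$-partite $r$-graph with $m\ge1$ edges. Let $B\ge2$ and $L=(1+\log_Bm)^{2^r}$. There are a subgraph $H'$ with $|H'|\ge m/(2L)$, and numbers $d_I\in\{1,B,B^2,\dots\}\cap[1,m]$ for $I\subseteq[r]$, such that:
\begin{enumerate}
\item[(i)] $d_I\le\deg_H(e_I)<Bd_I$ for all $e\in H'$ and all $I$;
\item[(ii)] $N_I=d_\emptyset/d_I$ is a profile with $N_{[r]}>m/B$, and $H'$ obeys it with slack $2^{r+1}BL$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each edge $e$, round all the numbers $\deg_H(e_I)$ down to powers of $B$. There are at most $L$ possible outcomes, so some set $H_1$ of at least $m/L$ edges has a common outcome $(d_I)$. These numbers are non-increasing in $I$, with $d_{[r]}=1$ and $m/B<d_\emptyset\le m$. So $N$ is a profile, and $m/B<N_{[r]}\le m$.

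For each $I$, the hypergraph $H_1$ has at most $m/d_I$ different $I$-fibres. As long as the current hypergraph has, for some $I$, an $I$-fibre of size less than $d_I/(2^{r+1}L)$, delete that fibre. In total we delete at most $2^rm/(2^{r+1}L)=m/(2L)$ edges. Let $H'$ be what remains.

If $I\subseteq S$, then an $I$-fibre of $H'$ has fewer than $Bd_I$ edges. It is a union of $S$-fibres, each of size at least $d_S/(2^{r+1}L)$. So it contains at most $2^{r+1}BL\,d_I/d_S$ of them, which is \eqref{eq:obey}.
\end{proof}

We now choose the probabilities $q_j$ with which the columns in part $j$ will be sampled. The motivation for the rule below is as follows. Suppose that the columns in some of the parts have been sampled. The number $b_j$ estimates how many columns in part $j$ belong to bundles that are still available. The number $g_j$ estimates how many vertices of $V_j^a$ these columns use. Sampling with probability $g_j/b_j$ leaves about one column for each vertex. We always process next the part with the smallest $g_j$.

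\begin{lemma}\label{lem:greedy}
Let $N$ be a profile, and put $M=N_{[r]}$ and $\rho_j(I)=N_{I+j}/N_I$. There are numbers $q_1,\dots,q_r\in(0,1]$ and sets $K_j\subseteq[r]\setminus\{j\}$ such that the quantities
\[
A(I)=N_I^s\prod_{i\in I}q_i
\]
satisfy:
\begin{enumerate}
\item[(a)] $A(K_j+j)\le A(I)\rho_j(I)$ for every $j\in[r]$ and every $I\subseteq K_j$;
\item[(b)] $A([r])\ge M^{\tau_r}$;
\item[(c)] $A([r])\ge\min\big\{M^{\tau_{r-1}},\ \max_jN_{\{j\}}\big\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We define the $q_j$ one at a time. Let $P$ be the set of indices already processed, initially empty. Then $A(I)$ is already defined for $I\subseteq P$, with $A(\emptyset)=1$. One step of the procedure is as follows.
\begin{enumerate}
\item Among all pairs $(j,J)$ with $j\notin P$ and $J\subseteq P$, choose one that minimizes $A(J)\rho_j(J)$. Call it $(j,J_j)$, and call the minimum $g_j$.
\item For this $j$, choose $K_j\subseteq P$ that minimizes $A(K_j)\rho_j(K_j)^s$, and call the minimum $b_j$.
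\item Put $q_j=g_j/b_j$ and add $j$ to $P$.
\end{enumerate}
Since $\rho_j\ge1$, we have $b_j\ge A(K_j)\rho_j(K_j)\ge g_j$. So $q_j\in(0,1]$. Relabel the indices so that they are processed in the order $1,\dots,r$. For every $K\subseteq[j-1]$,
\begin{equation}\label{eq:Ag}
A(K+j)=q_jA(K)\rho_j(K)^s\ge q_jb_j=g_j,
\end{equation}
with equality for $K=K_j$. By the choice of $g_j$, we also have $g_j\le A(I)\rho_j(I)$ for all $I\subseteq[j-1]$. This proves (a).

Put $T=A([r])$. We claim that
\begin{equation}\label{eq:monotone}
1\le g_1\le g_2\le\dots\le g_r\le T.
\end{equation}
The first inequality holds because $g_1=N_{\{1\}}$, and the last is a case of \eqref{eq:Ag}. Let $j<r$. If $j\notin J_{j+1}$, then the pair $(j+1,J_{j+1})$ was available at step $j$, so $g_{j+1}\ge g_j$. If $j\in J_{j+1}$, then $g_{j+1}\ge A(J_{j+1})\ge g_j$ by \eqref{eq:Ag}. This proves the claim. Together, \eqref{eq:Ag} and \eqref{eq:monotone} give
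\begin{equation}\label{eq:Ag1}
A(J)\ge g_1\ge1\qquad\text{for every nonempty $J\subseteq[r]$.}
\end{equation}

Next, $b_j\le A(J_j)\rho_j(J_j)^s=g_j\rho_j(J_j)^{s-1}$, and $\rho_j(J_j)=g_j/A(J_j)$. Hence
\begin{equation}\label{eq:product}
M^s=T\prod_{j=1}^r\frac1{q_j}\le T\Big(\prod_{j=1}^r\frac{g_j}{A(J_j)}\Big)^{s-1}.
\end{equation}
The product in parentheses is at most $T^r$. So $M^s\le T^{R+1}$, which is (b).

If some $J_j$ is nonempty, then by \eqref{eq:Ag1} the same product is at most $g_2\cdots g_r\le T^{r-1}$. In this case \eqref{eq:product} gives $T\ge M^{\tau_{r-1}}$. If all the $J_j$ are empty, then $g_j=N_{\{j\}}$ for every $j$, and \eqref{eq:monotone} gives $T\ge\max_jN_{\{j\}}$. This proves (c).
\end{proof}

Property (a) is what makes conflicts unlikely.

\begin{lemma}\label{lem:sample}
Suppose that $H^1,\dots,H^s$ all obey the profile $N$ with slack $\Lambda$, and let $A$ be as in Lemma~\ref{lem:greedy}. Then they have a common subgraph with at least $c\,\Lambda^{-s(r+1)}A([r])$ edges.
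\end{lemma}
\begin{proof}
Let $\theta=1/(2^{r+1}rs\Lambda^s)$. For each $j$, select each column in part $j$ with probability $\theta q_j$, making all choices independently. Call a bundle \emph{present} if all its columns are selected. Call a present bundle \emph{spoiled} if one of its columns conflicts with a column of another present bundle. The present bundles that are not spoiled form a consistent set.

Fix a bundle $\alpha=(e^1,\dots,e^s)$ and condition on its being present. Suppose that it is spoiled by $\beta=(f^1,\dots,f^s)$. Then there are $j\in[r]$ and $a\in[s]$ with $\beta_j\ne\alpha_j$ and $f^a_j=e^a_j$. Put
\[
S=K_j+j,\qquad I=\{i\in S:\beta_i=\alpha_i\}\subseteq K_j.
\]
We take a union bound over $j$, $a$, $I$ and the partial bundle $(\beta_i)_{i\in S}$.

Fix $j,a,I$. The edge $f^a$ agrees with $e^a$ on $I+j$, and every other $f^b$ agrees with $e^b$ on $I$. By \eqref{eq:obey}, the number of possibilities for $(\beta_i)_{i\in S}$ is at most
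\[
\Lambda^s\,\frac{N_S}{N_{I+j}}\Big(\frac{N_S}{N_I}\Big)^{s-1}=\frac{\Lambda^s}{\rho_j(I)}\Big(\frac{N_S}{N_I}\Big)^s.
\]
For each possibility, the columns $\beta_i$ with $i\in S\setminus I$ are not columns of $\alpha$, and there is at least one of them. So they are all selected with conditional probability at most $\theta\prod_{i\in S\setminus I}q_i$. By Lemma~\ref{lem:greedy}(a), the total contribution of $j,a,I$ is at most
\[
\theta\Lambda^s\,\frac{A(S)}{A(I)\rho_j(I)}\le\theta\Lambda^s.
\]
There are at most $rs2^r$ choices of $j,a,I$. Hence $\alpha$ is spoiled with conditional probability at most $1/2$.

The expected number of present bundles that are not spoiled is therefore at least
\[
\frac12\Big(\frac{N_{[r]}}\Lambda\Big)^s\theta^r\prod_{j=1}^rq_j=c\,\Lambda^{-s(r+1)}A([r]).
\]
Now apply Lemma~\ref{lem:consistent}.
\end{proof}

\begin{proposition}\label{prop:exponent}
Let $H\subseteq V_1\times\dots\times V_r$ have $m$ edges, where $m$ is sufficiently large. Suppose that every vertex of $V_r$ has degree at most $m/w$. Then
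\[
\iota_s(H)\ge(\log m)^{-C}\max\big\{m^{\tau_r},\ \min\{m^{\tau_{r-1}},w\}\big\}.
\]
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:regular} with $B=2$. Split $H'$ into $s$ edge-disjoint subgraphs with at least $|H'|/(2s)$ edges each. They all obey $N$ with slack at most $(\log m)^C$. We have $N_{[r]}=d_\emptyset\ge m/2$. Also $d_{\{r\}}\le m/w$ by Lemma~\ref{lem:regular}(i), so $N_{\{r\}}\ge w/2$. The result follows from Lemma~\ref{lem:sample} and parts (b) and (c) of Lemma~\ref{lem:greedy}.
\end{proof}

With $w=1$, this already determines $f_{r,s}(m)$ up to a polylogarithmic factor.

\begin{proof}[Proof of Theorem~\ref{thm:family}]
Replace each hypergraph by an $r$-partite subgraph with exactly $m'=\lceil r!\,m/r^r\rceil$ edges. Apply Lemma~\ref{lem:regular} to each of them with $B=(m')^\sigma$, where $\sigma=\xi/(2s(r+2))$. The number of possible families $(d_I)$ is at most $L=(1+1/\sigma)^{2^r}$. If $K>(s-1)L$, then some $s$ of the resulting subgraphs obey the same profile with slack $2^{r+1}BL$. By Lemmas~\ref{lem:greedy}(b) and~\ref{lem:sample}, they have a common subgraph with at least
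\[
c\,(BL)^{-s(r+1)}(m'/B)^{\tau_r}\ge m^{\tau_r-\xi}
\]
edges, provided that $m$ is large.
\end{proof}

\section{The logarithmic factor}\label{sec:log}

We use two standard tools. The first is Harris's inequality \cite{Harris}: two decreasing events determined by independent Bernoulli variables are non-negatively correlated. The second is the following case of the Poisson process approximation theorem of Arratia, Goldstein and Gordon.

\begin{theorem}[{\cite[Theorem 2]{AGG}}]\label{thm:AGG}
Let $(Z_\alpha)_{\alpha\in\Omega}$ be a finite family of indicator variables with means $p_\alpha>0$. For each $\alpha$, let $\Gamma_\alpha\subseteq\Omega$ be a set containing $\alpha$ such that $Z_\alpha$ is independent of $(Z_\beta)_{\beta\notin\Gamma_\alpha}$. Put
\[
\Sigma_1=\sum_\alpha\sum_{\beta\in\Gamma_\alpha}p_\alpha p_\beta,\qquad
\Sigma_2=\sum_\alpha\sum_{\beta\in\Gamma_\alpha\setminus\{\alpha\}}\E[Z_\alpha Z_\beta].
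\]
Then the total variation distance between $(Z_\alpha)$ and a family of independent Poisson variables with means $p_\alpha$ is at most $4(\Sigma_1+\Sigma_2)$.
\end{theorem}

The next proposition assumes a degree bound in one part only, and makes no assumption on codegrees.

\begin{proposition}\label{prop:log}
There are $\varepsilon\in(0,1)$ and $n_*$, depending only on $r$ and $s$, such that the following holds for $n\ge n_*$. Let $H\subseteq V_1\times\dots\times V_r$ have $m$ edges and parts of size $n$. Suppose that every vertex of $V_r$ has degree at most $m/w$, and that
\[
\mu:=\frac{m^s}{n^R}\ge\frac{n\log n}\gamma\qquad\text{for some $\gamma$ with }2\le\gamma\le n^\varepsilon.
\]
Then $\iota_s(H)\ge c\,w\log n/\log\gamma$.
\end{proposition}

\begin{proof}
Fix the constants
\[
k=r-1,\quad\delta=\frac1{100s},\quad\theta=\frac1{2ks},\quad c_1=\frac{\theta^k}{8^s},\quad C_1=1+\log_2\frac e{c_1},\quad\varepsilon=\frac\delta{4C_1}.
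\]
Asymptotic notation refers to $n\to\infty$, uniformly in $H$, $w$ and $\gamma$. Put $p=m/n^r$, so that $\mu=n^rp^s=mp^{s-1}$. Note that $w\le n$.

By Lemma~\ref{lem:random}, $\iota_s(H)\ge c\mu$. So we may assume that $\mu\le w\log n$. It follows that
\begin{equation}\label{eq:range}
w\ge n^{1-\varepsilon},\qquad\frac{\log n}\gamma\le p^sn^k\le\log n.
\end{equation}
Since $k\ge1$ and $s\ge2$, this implies
\begin{equation}\label{eq:p}
p\le n^{-1/s}\log n,\qquad pn^k\ge n^{1/2-\varepsilon}.
\end{equation}

\medskip\noindent\textbf{Step 1: removing large fibres.}
For $I\subseteq[r]$, put
\[
D_I=n^\delta\max\{1,pn^{r-|I|}\}.
\]
Suppose that, for some $I$, at least $m/2^{r+1}$ edges lie in $I$-fibres of size at least $D_I$. Then Lemma~\ref{lem:random} gives
\[
\iota_s(H)\ge cm(n^\delta p)^{s-1}\ge cn^\delta\mu\ge cn\log n,
\]
and we are done. Otherwise, delete all the edges in such fibres, for all $I$. This leaves a subgraph $H'$ with at least $m/2$ edges, in which every $I$-fibre has size at most $D_I$.

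\medskip\noindent\textbf{Step 2: blocks with disjoint links.}
For $v\in V_r$, let $H'_v=\{x\in V_1\times\dots\times V_k:(x,v)\in H'\}$ be its link. Let $U$ be the set of $v$ with $|H'_v|\ge m/(4n)$. At least $m/4$ edges of $H'$ meet $U$, so $|U|\ge w/4$. Put
\[
d=\lceil m/(8n)\rceil,\qquad g=2\lceil n^\delta\rceil.
\]
By \eqref{eq:p}, we have $d\to\infty$ and $pn^k/8\le d\le pn^k$. A \emph{block} is a set of $g$ vertices $v\in U$, together with pairwise disjoint sets $E_v\subseteq H'_v$ of size $d$.

We claim that every $U'\subseteq U$ with $|U'|\ge w/8$ contains a block. Choose its vertices greedily. Suppose that fewer than $g$ have been chosen, and let $E$ be the union of their sets $E_v$. Each element of $E$ lies in at most $D_{[k]}$ links, and $D_{[k]}\le n^{1-1/s+\delta}\log n$ by \eqref{eq:p}. By averaging, some unchosen $v\in U'$ satisfies
\[
|H'_v\cap E|\le\frac{gdD_{[k]}}{w/8-g}\le Cd\,n^{2\delta+\varepsilon-1/s}\log n=o(d).
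\]
Since $|H'_v|\ge2d-2$, we can choose $E_v\subseteq H'_v\setminus E$ of size $d$. This proves the claim.

Applying the claim repeatedly gives at least $w/(8g)$ blocks with disjoint vertex sets. Group them into at least $w/(16sg)$ disjoint ordered $s$-tuples of blocks, which we call \emph{teams}. For $a\in[s]$, let $H^a$ consist of the edges $(x,v)$ such that $v$ lies in the $a$th block of some team and $x\in E_v$. The subgraphs $H^1,\dots,H^s$ are edge-disjoint, since they use different vertices of $V_r$. We will find a large consistent set of their bundles.

\medskip\noindent\textbf{Step 3: Poisson approximation.}
Select each column in the parts $1,\dots,k$ independently with probability
\[
q=\theta n^{-(s-1)}.
\]
In this proof, a bundle is \emph{present} if its first $k$ columns are selected.

Fix a team $(X^1,\dots,X^s)$. Its \emph{cells} are the $g^s$ columns in $X^1\times\dots\times X^s$. Let $\Omega$ be the set of bundles whose last column is one of these cells. Each cell is the last column of exactly $d^s$ bundles, and we say that these bundles lie in the cell. The sets $E_v$ within a block are disjoint, so a bundle in $\Omega$ is determined by its first $k$ columns.

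The expected number of present bundles in a cell is $\lambda=d^sq^k$. By \eqref{eq:range} and the bounds on $d$,
\begin{equation}\label{eq:lambda}
\frac{c_1\log n}\gamma\le\lambda\le\log n.
\end{equation}
The expected number of present bundles in $\Omega$ is $\nu=g^s\lambda\le n^{0.01+o(1)}$.

Say that $\alpha,\beta\in\Omega$ \emph{touch} if, for some $j\le k$, the columns $\alpha_j$ and $\beta_j$ agree in at least one coordinate. Let $Z_\alpha$ indicate that $\alpha$ is present, and let $\Gamma_\alpha$ be the set of bundles in $\Omega$ that touch $\alpha$. The independence hypothesis of Theorem~\ref{thm:AGG} holds. We show that $\Sigma_1+\Sigma_2=o(1)$.

By Step 1 and \eqref{eq:p}, the proportion of the elements of any $E_v$ that contain a given vertex is at most
\[
n^\delta\max\{1,pn^{k-1}\}/d\le8n^{\delta+\varepsilon-1/2}.
\]
Hence $|\Gamma_\alpha|\le8ks\,n^{\delta+\varepsilon-1/2}|\Omega|$, and
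\[
\Sigma_1\le8ks\,n^{\delta+\varepsilon-1/2}\nu^2=o(1).
\]

To bound $\Sigma_2$, classify the touching pairs $\alpha\ne\beta$ by the set $I=\{j\in[k]:\alpha_j=\beta_j\}$. The case $I=[k]$ cannot occur. The pairs with $I=\emptyset$ contribute at most $\Sigma_1$. For any other $I$, put $h=k-|I|$, so that $1\le h\le k-1$. Given $\alpha$, there are at most $(gD_{I+r})^s$ choices of $\beta$. Each is present with probability $q^h$, conditionally on $\alpha$ being present. By \eqref{eq:range},
\[
D_{I+r}^s\,q^h\le n^{s\delta}\max\{n^{-(s-1)h},\,p^sn^h\}\le n^{s\delta-1}\log n.
\]
Therefore $\Sigma_2\le\Sigma_1+2^k\nu g^sn^{s\delta-1}\log n=o(1)$.

We draw two conclusions. First, with probability at least $1-\Sigma_2=1-o(1)$, no two distinct present bundles in $\Omega$ touch. Second, by Theorem~\ref{thm:AGG}, the numbers of present bundles in the $g^s$ cells are jointly within total variation distance $o(1)$ of independent Poisson variables with mean $\lambda$.

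\medskip\noindent\textbf{Step 4: a matching of rich cells.}
Put $\ell=\lceil\varepsilon\log n/\log\gamma\rceil$, and call a cell \emph{rich} if at least $\ell$ present bundles lie in it. Since $2\le\gamma\le n^\varepsilon$,
\[
\ell\le2\varepsilon\log n/\log\gamma\le\log n.
\]
Let $\lambda_0=\min\{\lambda,\ell\}$. Then $\lambda_0/\ell\ge c_1/\gamma$ by \eqref{eq:lambda}. So a Poisson variable with mean $\lambda$ is at least $\ell$ with probability at least
\[
e^{-\lambda_0}\frac{\lambda_0^\ell}{\ell!}\ge\Big(\frac{\lambda_0}{e\ell}\Big)^\ell\ge\Big(\frac{c_1}{e\gamma}\Big)^\ell\ge\gamma^{-C_1\ell}\ge n^{-2C_1\varepsilon}=n^{-\delta/2}.
\]

In the independent Poisson model, we find $g/2$ vertex-disjoint rich cells greedily. At each step, take a new vertex of $X^1$ and examine the cells that contain it and avoid all cells chosen so far. There are at least $(g/2)^{s-1}\ge n^\delta$ such cells, and none has been examined before. The probability that none is rich is at most $\exp(-n^{\delta/2})$. So all $g/2$ steps succeed with probability $1-o(1)$.

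Call the team \emph{successful} if it has $g/2$ vertex-disjoint rich cells and no two distinct present bundles in $\Omega$ touch. By Step 3, the team is successful with probability $1-o(1)\ge1/2$. In that event, choose $g/2$ such cells and $\ell$ present bundles in each. Make these choices by a fixed rule that depends only on the set $Y$ of present bundles in $\Omega$. We call these $g\ell/2$ bundles \emph{chosen}.

\medskip\noindent\textbf{Step 5: removing conflicts.}
Call a chosen bundle \emph{clean} if none of its first $k$ columns conflicts with a selected column. The clean bundles of all the teams together form a consistent set. Indeed, cleanliness excludes conflicts in the first $k$ parts, and any two of their last columns are equal or vertex-disjoint.

Fix a team, and condition on $Y=Y_0$, where $Y_0$ is a successful outcome of positive probability. Let $Q$ be the set of columns in the parts $1,\dots,k$ that occur in $Y_0$. The event $Y=Y_0$ is the intersection of two events. The first is that all columns in $Q$ are selected. The second, which we call $\mathcal D$, is that every $\beta\in\Omega\setminus Y_0$ has, among its first $k$ columns, an unselected column outside $Q$. The event $\mathcal D$ is decreasing and depends only on columns outside $Q$.

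Let $\alpha\in Y_0$ be chosen. At most $ksn^{s-1}$ columns conflict with one of its first $k$ columns. None of these lies in $Q$, because distinct bundles in $Y_0$ do not touch. The event that none of them is selected is decreasing, and has probability at least $1-ksn^{s-1}q=1/2$. By Harris's inequality for the columns outside $Q$, its probability given $\mathcal D$ is also at least $1/2$. Thus $\alpha$ is clean with probability at least $1/2$, given $Y=Y_0$.

By linearity of expectation, the expected total number of clean bundles is at least
\[
\frac w{16sg}\cdot\frac12\cdot\frac{g\ell}2\cdot\frac12=\frac{w\ell}{128s}\ge\frac\varepsilon{128s}\cdot\frac{w\log n}{\log\gamma}.
\]
Lemma~\ref{lem:consistent} completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:density}}\label{sec:finish}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Since $f_{r,s}(m)\ge1$ for $m\ge s$, we may assume that $m$ is large. At the cost of a constant factor, we may also assume that $H$ is $r$-partite. Put
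\[
n_0=\big\lfloor(m^s/\log m)^{1/(R+1)}\big\rfloor.
\]
Then $n_0=m^{\tau_r+o(1)}$, $n_0\le m$ and $m^s/n_0^R\ge n_0\log m$. We must show that $\iota_s(H)\ge cn_0\log m$.

Let $\varepsilon$ be as in Proposition~\ref{prop:log}. Choose a constant $C_2\ge1$ such that
\begin{equation}\label{eq:C2}
2\,(4ri^2)^s\,2^{(R+1)i}\le2^{C_2i}\qquad\text{for all integers }i\ge1.
\end{equation}
Put $\eta=\varepsilon/C_2$ and $i_*=\lfloor\eta\log_2n_0\rfloor$.

Rank the vertices in each part $1,2,\dots$ in non-increasing order of degree. A vertex of rank $x$ has degree at most $m/x$. The \emph{height} of an edge is the largest rank of its vertices. Partition $H$ as follows:
\begin{itemize}
\item $F_0$ consists of the edges of height at most $n_0$;
\item $F_i$, for $1\le i\le i_*$, consists of the edges with height in $(2^{i-1}n_0,2^in_0]$;
\item $F_\infty$ consists of the remaining edges, all of which have height greater than $n_0^{1+\eta}/2$.
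\end{itemize}
Since $\frac14+\frac14+\sum_{i\ge1}\frac1{4i^2}<1$, one of the following three cases occurs.

\medskip\noindent\emph{Case 1: $|F_0|\ge m/4$.}
The hypergraph $F_0$ uses at most $n_0$ vertices in each part. After adding isolated vertices if necessary, Lemma~\ref{lem:random} gives $\iota_s(H)\ge cm^s/n_0^R\ge cn_0\log m$.

\medskip\noindent\emph{Case 2: $|F_\infty|\ge m/4$.}
There is a set $G\subseteq F_\infty$ of at least $m/(4r)$ edges whose heights are attained in the same part, say $V_r$. Every vertex of $V_r$ has degree at most $2m/n_0^{1+\eta}$ in $G$. So Proposition~\ref{prop:exponent} applies to $G$ with $w=n_0^{1+\eta}/(8r)$, and gives
\[
\iota_s(H)\ge(\log m)^{-C}\min\{m^{\tau_{r-1}},\,n_0^{1+\eta}\}.
\]
Since $\tau_{r-1}>\tau_r$ and $\eta>0$, this exceeds $n_0\log m$ for large $m$.

\medskip\noindent\emph{Case 3: $|F_i|\ge m/(4i^2)$ for some $1\le i\le i_*$.}
Again there is a set $G\subseteq F_i$ of at least $m/(4ri^2)$ edges whose heights are attained in the same part, say $V_r$. Put
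\[
n=2^in_0,\qquad w=\frac n{8ri^2},\qquad\gamma=2^{C_2i}.
\]
We may regard $G$ as having parts of size $n$. Every vertex of $V_r$ has degree at most $2m/n\le|G|/w$ in $G$. Also $2\le\gamma\le n_0^{C_2\eta}\le n^\varepsilon$. Finally $n\le n_0^2\le m^2$, so \eqref{eq:C2} gives
\[
\frac{|G|^s}{n^R}\ge\frac{n_0\log m}{(4ri^2)^s\,2^{Ri}}\ge\frac{n\log n}{2\,(4ri^2)^s\,2^{(R+1)i}}\ge\frac{n\log n}\gamma.
\]
By Proposition~\ref{prop:log},
\[
\iota_s(H)\ge c\,\frac{w\log n}{\log\gamma}\ge c\,\frac{2^i}{i^3}\,n_0\log n_0\ge c\,n_0\log m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
It suffices to bound $\iota_s(H)$ below by a constant multiple of each of the two terms. Note that $\iota_s(H)\ge1$. Take an $r$-partite subgraph $G$ with at least $r!\,m/r^r$ edges, and add isolated vertices so that each part has size $n$.

If $|G|\ge s$, then Lemma~\ref{lem:random} gives $\iota_s(H)\ge c\mu$. If $|G|<s$, then $\mu\le m^s\le C$, and the same bound is trivial.

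For the second term, put $\gamma'=2+n^{R+1}(\log n)/|G|^s$. Then $\gamma\le\gamma'\le C\gamma$, so $\log\gamma'=\Theta(\log\gamma)$. If $n\ge n_*$ and $\gamma'\le n^\varepsilon$, apply Proposition~\ref{prop:log} to $G$ with $\gamma'$ and $w=|G|/\Delta$. Otherwise $\log n/\log\gamma\le C$. In that case, choose greedily a matching of at least $m/(r\Delta)$ edges in $H$ and split it into $s$ parts. This gives
\[
\iota_s(H)\ge\max\big\{1,\lfloor m/(rs\Delta)\rfloor\big\}\ge c\,\frac m\Delta\cdot\frac{\log n}{\log\gamma}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ANSTV} N.~Alon, I.~Newman, A.~Shen, G.~Tardos and N.~Vereshchagin, Partitioning multi-dimensional sets in a small number of ``uniform'' parts, \emph{European J. Combin.} 28 (2007), 134--144.

\bibitem{AGG} R.~Arratia, L.~Goldstein and L.~Gordon, Two moments suffice for Poisson approximations: the Chen--Stein method, \emph{Ann. Probab.} 17 (1989), 9--25.

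\bibitem{BS11} B.~Bollob\'as and A.~Scott, Intersections of graphs, \emph{J. Graph Theory} 66 (2011), 261--282.

\bibitem{BS15} B.~Bollob\'as and A.~Scott, Intersections of hypergraphs, \emph{J. Combin. Theory Ser. B} 110 (2015), 180--208.

\bibitem{BSrandom} B.~Bollob\'as and A.~Scott, Intersections of random hypergraphs and tournaments, \emph{European J. Combin.} 44 (2015), 125--139.

\bibitem{EPP} P.~Erd\H{o}s, J.~Pach and L.~Pyber, Isomorphic subgraphs in a graph, in \emph{Combinatorics (Eger, 1987)}, Colloq. Math. Soc. J\'anos Bolyai 52, North-Holland, Amsterdam, 1988, 553--556.

\bibitem{GR} R.~J.~Gould and V.~R\"odl, On isomorphic subgraphs, \emph{Discrete Math.} 118 (1993), 259--262.

\bibitem{Harris} T.~E.~Harris, A lower bound for the critical probability in a certain percolation process, \emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem{HKR} P.~Horn, V.~Koubek and V.~R\"odl, Isomorphic edge disjoint subgraphs of hypergraphs, \emph{Random Structures Algorithms} 48 (2016), 767--793.

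\bibitem{LLS} C.~Lee, P.-S.~Loh and B.~Sudakov, Self-similarity of graphs, \emph{SIAM J. Discrete Math.} 27 (2013), 959--972; arXiv:1201.0924.

\bibitem{LTY} D.~Luong-Le, T.~Tran and D.~Yang, Relative discrepancy of hypergraphs, arXiv:2506.23264 (2025).

\bibitem{MNS} J.~Ma, H.~Naves and B.~Sudakov, Discrepancy of random graphs and hypergraphs, \emph{Random Structures Algorithms} 47 (2015), 147--162.

\end{thebibliography}

\end{document}
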